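\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cP}{\mathcal{P}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Sharp Mixing of the Voter Model in Equilibrium\\
\Large Duality, Information and Decoupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
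\maketitle

\begin{abstract}
We study the voter model on $\Z^d$, $d\geq3$, in one of its non-trivial extremal
equilibria. These measures have non-summable correlations and are not Gibbsian. We ask
how much the configuration in a cube can tell about the \emph{entire} configuration
outside a larger cube.

We determine the order of the mutual information for all pairs of concentric cubes. For
radii $r\leq R$ it equals $r^{d-2}R/(R-r+1)^{d-1}$, up to multiplicative constants. In
particular, it obeys an \emph{area law} when $R=r$, stays \emph{bounded} when $R=2r$, and
decays like $(r/R)^{d-2}$ beyond. This gives a scale-invariant decoupling inequality for
arbitrary events. We also find the order of the information that a cube retains about
the configuration at an earlier time. The proof uses the dual system of coalescing
random walks. We stop each lineage after a stretch of time without coalescence and keep
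that stretch hidden. The information carried by the lineage is then bounded by a meeting
probability of \emph{two} random walks.
\end{abstract}

\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Background, motivation and outline}

The voter model \cite{CS,HL} describes a spatial population with two neutral types, in
which each individual repeatedly copies the type of a neighbour. On $\Z^d$, $d\geq3$,
the types \emph{coexist}: for every density $\alpha\in(0,1)$ there is an extremal
equilibrium $\mu_\alpha$ \cite[Chapter V]{L}. Its covariances decay like $|x|^{2-d}$,
which makes it a basic example of a strongly correlated field.

In \cite{BG79} and \cite{Z}, linear statistics of $\mu_\alpha$ were shown to have a
Gaussian scaling limit with the covariance of the massless free field. For the free field
itself one can control the covariance of \emph{arbitrary} events that depend on distant
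regions, uniformly in the scale \cite{PR}. The Gaussian and Markovian structure available
there is missing for $\mu_\alpha$, which is not even a Gibbs measure \cite{LS}. A limit
theorem for block averages is no substitute, because it says nothing about events that
depend on the microscopic configuration, such as the existence of a crossing.

In \cite{RV}, annihilating random walks were used to bound the probability that a
well-spread set carries a single type, with applications to percolation. In \cite{SZ},
Sly and Zhang proved that $\mu_\alpha$ is isomorphic to a Bernoulli shift, answering a
question from \cite{ST}. This is the strongest mixing property of $\mu_\alpha$ that we
know of in the literature. It gives no bound on the dependence between a region and its
surroundings, since a process isomorphic to a Bernoulli shift may even be determined by
its values outside any finite set \cite{OW}.

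As far as we know, the following basic question has remained open. \emph{Are the
configurations inside a cube of radius $r$ and outside a cube of radius $Kr$ nearly
independent for large $K$, uniformly in $r$?} Duality alone does not suggest that they
are. The small cube has of order $r^{d-2}$ distant ancestors, and it shares them with
the outside. An observer who knew the genealogy would learn one type for each of them.

We answer the question in the affirmative, and obtain three results:
\begin{itemize}
\item[(1)] The exact order of the \emph{mutual information} between a cube and the
complement of a larger concentric cube, for all radii.
\item[(2)] A \emph{decoupling inequality} for arbitrary events, with an error that
depends only on the ratio of the radii.
\item[(3)] The exact order of the mutual information between a cube and the whole
configuration at an earlier time.
\end{itemize}
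We treat the nearest-neighbour model, and we do not identify limiting constants.

Two ingredients of the proof come from earlier work. Conditioning on most of the
backward history, and comparing what is left with independent spins, is the strategy of
\emph{information percolation} \cite{LuS}. Measuring the predictability of a type by the
chance that two copies of its lineage join the same ancestor is a device used in
\cite{SZ}, the work closest to ours. The new ingredient is a stopping rule for the
lineages. It keeps the ancestries of the two regions strictly apart, and it leaves the
endpoint of each stopped lineage diffuse even when all the other lineages are known.

Section~\ref{s.main} states the main theorems. Section~\ref{s.basic} introduces the dual
and the stopping rule, and states the estimates on which the theorems rest. These
estimates are proved in Sections~\ref{s.entropy}--\ref{s.count}, and the main theorems
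in Section~\ref{s.final}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Main theorems}
\label{s.main}

Section~\ref{ss.def} fixes the model and the notation. Section~\ref{ss.space} deals with
mixing in space, and Section~\ref{ss.time} with mixing in time.

\subsection{Quick definition of the model}
\label{ss.def}

Let $d\geq3$. Write $|x|$ for the supremum norm and $\Lambda_r=\{x\in\Z^d\colon|x|\leq r\}$.
The voter model $(\eta_t)_{t\geq0}$ is the Markov process on $\{0,1\}^{\Z^d}$ in which
each site, at rate $1$, adopts the type of a uniformly chosen nearest neighbour. For
$\alpha\in(0,1)$, $\mu_\alpha$ is the limit as $t\to\infty$ of the law of $\eta_t$ when
the initial types are independent and Bernoulli$(\alpha)$.

We write $\KL(P\,|\,Q)$ for relative entropy. The \emph{mutual information} of two random
variables is $I(U;V)=\KL(P_{U,V}\,|\,P_U\otimes P_V)$. For $A,B\subset\Z^d$, put
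\begin{equation}
I(A,B)=I(\eta|_A;\eta|_B),\qquad \eta\text{ with law }\mu_\alpha.
\end{equation}
We use the chain rule, the data processing inequality and Pinsker's inequality \cite{G},
as well as the bound
\begin{equation}
\label{variational}
I(U;V)\leq\KL(P_{U,V}\,|\,Q_1\otimes Q_2)\qquad\text{for all probability measures }Q_1,Q_2.
\end{equation}
Constants $c,C\in(0,\infty)$ depend only on $d$, and constants $c_\alpha>0$ only on $d$
and $\alpha$. They may change from line to line.

\subsection{Mixing in space}
\label{ss.space}

\begin{theorem}{\bf [Information across a shell]}
\label{T.space}
For all integers $1\leq r\leq R$,
\begin{equation}
c_\alpha\,\Psi(r,R)\leq I(\Lambda_r,\Lambda_R^c)\leq C\,\Psi(r,R),
\qquad \Psi(r,R)=\frac{r^{d-2}\,R}{(R-r+1)^{d-1}}.
\end{equation}
\end{theorem}

\noindent
Theorem~\ref{T.space} covers two regimes. A thin shell of width $k\leq r$ transmits
information of order $(r/k)^{d-1}$, i.e., a bounded amount for each cube of side $k$
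needed to cover it. When $R\geq2r$, the information is of order $(r/R)^{d-2}$, which is
the squared correlation between two block averages. Thus, up to a constant factor, the
full microscopic configurations reveal no more about each other than these two averages
do.

\begin{corollary}{\bf [Decoupling and area law]}
\label{C.main}
\begin{itemize}
\item[(a)] Let $R\geq2r$. Under $\mu_\alpha$, the joint law of $\eta|_{\Lambda_r}$ and
$\eta|_{\Lambda_R^c}$ is within total variation distance $C(r/R)^{(d-2)/2}$ of the
product of its marginals. In particular, for all events $E$ depending on $\Lambda_r$ and
$F$ depending on $\Lambda_R^c$,
\begin{equation}
\label{decouple}
|\mu_\alpha(E\cap F)-\mu_\alpha(E)\mu_\alpha(F)|\leq C\,(r/R)^{(d-2)/2}.
\end{equation}
\item[(b)] The tail $\sigma$-field of $\mu_\alpha$ is trivial. If $E_k$ is any event
depending on $\Lambda_{2^{k+1}}\setminus\Lambda_{2^k}$, then
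$n^{-1}\sum_{k=1}^n[\one_{E_k}-\mu_\alpha(E_k)]\to0$ almost surely.
\item[(c)] Let $H$ denote Shannon entropy and $s_\alpha$ the entropy per site of
$\mu_\alpha$. Then $0\leq H(\eta|_{\Lambda_r})-s_\alpha|\Lambda_r|\leq Cr^{d-1}$.
\end{itemize}
\end{corollary}

\noindent
The events in \eqref{decouple} need not be monotone, and no change of the density
$\alpha$ is required.

\subsection{Mixing in time}
\label{ss.time}

\begin{theorem}{\bf [Information about the past]}
\label{T.time}
Let $\eta_0$ have law $\mu_\alpha$. For all integers $r\geq1$ and all $t\geq1$,
\begin{equation}
c_\alpha\,\Phi(r/\sqrt t)\leq I(\eta_t|_{\Lambda_r};\eta_0)\leq C\,\Phi(r/\sqrt t),
\qquad\Phi(z)=z^{d-2}+z^d.
\end{equation}
\end{theorem}

\noindent
Theorem~\ref{T.time} says that a large cube remembers a bounded amount of information for
each subcube of side $\sqrt t$, and that it forgets the initial configuration exactly
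when $t/r^2\to\infty$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Basic theorems: duality, exploration and entropy bound}
\label{s.basic}

Section~\ref{ss.dual} recalls the dual, and Section~\ref{ss.expl} defines a way to
explore it. Section~\ref{ss.bound} bounds the mutual information by a sum over the steps
of the exploration, and Section~\ref{ss.trials} controls this sum.

\subsection{Duality}
\label{ss.dual}

For each ordered pair of neighbours $(x,y)$, place arrows from $x$ to $y$ at the times of
an independent Poisson process on $(0,\infty)$ with rate $1/2d$. The \emph{walk from
$(x,s)$} is the right-continuous path that starts from $x$ at time $s$ and follows the
arrows after time $s$. These walks are rate-$1$ simple random walks that are independent
until they meet, and then coalesce. For $A\subset\Z^d$, let $A_s$ be the set of positions
at time $s$ of the walks from $A\times\{0\}$.

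Two space-time points belong to the same \emph{class} when their walks meet. Given the
arrows, assign independent Bernoulli$(\alpha)$ types to the countably many classes, and
let $\xi_s(x)$ be the type of the class of $(x,s)$. By duality \cite[Chapter V]{L},
$(\xi_{t-s})_{0\leq s\leq t}$ is a voter model in the equilibrium $\mu_\alpha$. Let
$\cA_s$ be the $\sigma$-field generated by the arrows up to time $s$. Let $\cF^s$ be the
one generated by the arrows after time $s$, shifted by $s$, and by
$(\xi_{s+u})_{u\geq0}$. Then $\cF^s$ is independent of $\cA_s$, and $\xi_s$ has law
$\mu_\alpha$. By the strong Markov property of the arrows, the same holds at stopping
times of $(\cA_s)$.

Let $p_s(x,y)$ be the transition kernel of simple random walk $X$, and let $h(x)$ be the
probability that independent walks from $0$ and $x$ ever meet. Then
\begin{equation}
\label{cov}
\mathrm{Cov}(\xi_s(x),\xi_s(y))=\alpha(1-\alpha)h(x-y),\qquad
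h(x)=\frac{\int_0^\infty p_s(0,x)\,\dd s}{\int_0^\infty p_s(0,0)\,\dd s}.
\end{equation}
It is classical that $p_s(x,y)\leq p_s(0,0)\leq C(1+s)^{-d/2}$ and
$h(x)\geq c(1+|x|)^{2-d}$ \cite{LL}. The two-particle quantity that governs all our
bounds is
\begin{equation}
\label{g}
g(u)=\sup_x\sum_yp_u(x,y)h(y)
=\frac{\int_u^\infty p_s(0,0)\,\dd s}{\int_0^\infty p_s(0,0)\,\dd s}
\leq C(1+u)^{1-d/2}.
\end{equation}
It decreases from $g(0)=1$ to $g(\infty)=0$. For any starting points,
\begin{equation}
\label{late}
\P(\text{two independent walks meet at some time}\geq u)\leq g(2u)\leq g(u).
\end{equation}
Doob's inequality, applied to the exponential of $\pm u^{-1/2}$ times a coordinate of
$X$, gives, with $C_1=2d\e$ and for $u\geq1$ and all real $a$,
\begin{equation}
\label{tail}
\E\,\e^{|X_u-X_0|/\sqrt u}\leq C_1,\qquad
\P\Big(\sup_{s\leq u}|X_s-X_0|\geq a\Big)\leq C_1\e^{-a/\sqrt u}.
\end{equation}
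Finally, Bramson and Griffeath \cite{BG80} proved that, for $d\geq3$, $t$ times the
density of coalescing simple random walks started from all of $\Z^d$ converges to a finite
limit. Hence there is a $C_0\geq1$ such that
\begin{equation}
\label{BG}
\P(x\in A_t)\leq C_0/t\qquad\text{for all }A\subset\Z^d,\ x\in\Z^d,\ t>0.
\end{equation}

\begin{lemma}{\bf [Number of ancestors]}
\label{L.anc}
\begin{itemize}
\item[(a)] Let $D\colon\Z^d\to[0,\infty)$ vanish on $A$ and satisfy
$|D(x)-D(y)|\leq|x-y|$. Then $\P(x\in A_t)\leq Ct^{-1}\e^{-D(x)/\sqrt t}$ for $t\geq1$.
\item[(b)] If $A=\Lambda_r$, then $\E|A_t|\leq C(r^d/t+r^{d-2})$ for $t\geq\frac12$, and
$\E[|A_{r^2}|^2]\leq Cr^{2(d-2)}$.
\end{itemize}
\end{lemma}

\subsection{Definition: lineages, trials and retirement}
\label{ss.expl}

Fix $\varepsilon\in(0,\frac1{10}]$, depending only on $d$, with
$(1-2\varepsilon)^{2-d}\leq\frac54$, and put $\delta_0=1/\varepsilon$. The exploration
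has two parameters, a horizon $T>0$ and a number $\kappa\in(0,\varepsilon^2/10]$. We take
$A=\Lambda_r$ and consider two settings.
\begin{itemize}
\item \emph{Space setting.} $B$ is a finite subset of $\Lambda_R^c$. The \emph{wall} is
the boundary of the cube of radius $m=\frac12(r+R+1)$, and $w(x)=\big||x|-m\big|$ is the
distance to it. On $A\cup B$ we have $w\geq L$, where $L=\frac12(R-r+1)$. We put
$\cI=I(A,B)$.
\item \emph{Time setting.} $B=\emptyset$ and $w\equiv\infty$. We put
$\cI=I(\xi_0|_A;\xi_T)$.
\end{itemize}

\begin{definition}{\bf [Exploration]}
At time $0$ there is an \emph{inner lineage} at each site of $A$ and an \emph{outer
lineage} at each site of $B$. A lineage follows the arrows, and carries a \emph{block},
namely, the set of sites from which it originates. Its \emph{scale} at site $x$ and time
$s$ is $\min\{w(x),\sqrt{T-s}\}$ if it is inner, and $w(x)$ if it is outer. A lineage is
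either \emph{free} or \emph{on trial}, and initially all lineages are free. The scale
$\delta$ of a trial is the scale of its lineage at the moment when the trial begins. Its
\emph{length} is
\[
\ell=\kappa\delta^2\,\one_{\{\delta>\delta_0\}}.
\]
At each time $s\in[0,T]$ the following rules are applied, in this order.
\begin{itemize}
\item \textbf{(Merging)} If a lineage jumps onto another lineage, then the two merge,
their blocks are united, and their trials, if any, \emph{fail}. The new lineage is free
if at least one of the two was free. Otherwise it begins a \emph{repeat trial}.
\item \textbf{(Straying)} If a lineage on a trial of scale $\delta$ is at distance more
than $\varepsilon\delta$ from the site where the trial began, then the trial fails and
the lineage begins a repeat trial.
\item \textbf{(Starting)} A free lineage at a site $x$ with $w(x)\leq\delta_0+\sqrt s$
begins a \emph{wall trial}. At time $T/2$, every remaining free inner lineage begins a
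\emph{central trial}.
\item \textbf{(Retiring)} A trial of length $\ell$ that began at time $s-\ell$ and has
not failed \emph{succeeds}. Its lineage \emph{retires}, i.e., it is removed.
\end{itemize}
The lineages that are left at time $T$ are called \emph{survivors}.\hfill$\Box$
\end{definition}

We number the trials by their starting times, breaking ties by a fixed order on $\Z^d$.
Trial $n$ begins at a stopping time $\tau_n$ and at a site $x_n$, with scale $\delta_n$
and length $\ell_n$, for $n\geq1$. We put $t_n=\tau_n+\ell_n$, and write $S_n$ for the
event that trial $n$ takes place and succeeds. Sums over $n$ run over the trials that
take place.

\begin{lemma}{\bf [Separation]}
\label{L.sep}
Almost surely, the following hold.
\begin{itemize}
\item[(a)] There are finitely many trials, and no inner lineage survives.
\item[(b)] The scale of a repeat trial is at least $1-2\varepsilon$ times the scale of
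each trial that it replaces. A wall trial begun at time $s$ has scale at least $\sqrt s$.
A central trial has scale $\sqrt{T/2}$.
\item[(c)] In the space setting, inner lineages stay in $\{|x|<m\}$ and outer lineages
stay in $\{|x|>m\}$. Consequently, the inner and the outer exploration use disjoint
families of arrows, and are independent.
\end{itemize}
\end{lemma}

\subsection{Entropy bound}
\label{ss.bound}

For a central trial $n$, start an auxiliary simple random walk from $x_n$ at time $T/2$,
with jumps independent of everything else. Let $\zeta_n\in[t_n,\infty]$ be the first time
$s\geq t_n$ at which it meets one of the walks from the positions of the \emph{other}
lineages at time $T/2$. These walks are followed forever, regardless of retirement.

\begin{proposition}{\bf [Price of a trial]}
\label{P.price}
There are random variables $\gamma_n$ with
\begin{equation}
\label{price1}
\cI\leq\E\sum_n\gamma_n,\qquad0\leq\gamma_n\leq g(\ell_n).
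\end{equation}
In the space setting, every central trial also satisfies
\begin{equation}
\label{price2}
\gamma_n\leq2g(\ell_n)\,\P(S_n^c\mid\cA_{\tau_n})
+4\,\E\big[g(\zeta_n-T/2)\mid\cA_{\tau_n}\big].
\end{equation}
\end{proposition}

\noindent
A trial of length of order $r^2$ therefore costs at most $Cr^{2-d}$, which compensates
for the $r^{d-2}$ ancestors of $\Lambda_r$. The second bound is needed only to get the
exact decay when $R/r$ is large.

\subsection{Number of trials}
\label{ss.trials}

Give trial $n$ the \emph{weight} $W_n=(1+\delta_n)^{2-d}$. By \eqref{g},
\begin{equation}
\label{gW}
g(\ell_n)\leq C\kappa^{1-d/2}\,W_n.
\end{equation}
Trials close to the wall or to the horizon are expensive. The next result shows that
they are rare enough.

\begin{proposition}{\bf [Total weight]}
\label{P.weight}
\begin{itemize}
\item[(a)] In both settings,
\[
\E\sum_{n\text{ repeat}}W_n\leq5\,\E\sum_{n\text{ wall or central}}W_n\one_{S_n^c}.
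\]
\item[(b)] In the space setting with $2\leq T\leq2R^2$,
\[
\E\sum_{n\text{ wall}}W_n\leq C\,(R/L)^{d-1}\,\e^{-L/(4\sqrt T)}.
\]
\end{itemize}
\end{proposition}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proofs: separation and entropy bound}
\label{s.entropy}

Lemma~\ref{L.sep} is proved in Section~\ref{ss.psep}, and Proposition~\ref{P.price} in
Sections~\ref{ss.chain}--\ref{ss.two}.

\subsection{Separation}
\label{ss.psep}

\begin{proof}[Proof of Lemma~\ref{L.sep}]
(a) The number of free lineages never increases, and it drops with every wall trial and
every central trial. Every repeat trial requires a jump of one of finitely many walks.
So there are finitely many trials. From time $T/2$ onwards all inner lineages are on
trial. An inner trial that begins at time $\tau<T$ ends by time
$\tau+\kappa(T-\tau)<T$. Hence all inner lineages retire before time $T$.

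(b) Consider a trial of scale $\delta>\delta_0$; the other trials succeed at once. Up to
and including the moment when it ends, its lineage is within distance
$\varepsilon\delta+1\leq2\varepsilon\delta$ of its starting site, and so
$w\geq(1-2\varepsilon)\delta$. For an inner lineage we also have
$T-s\geq(1-\kappa)\delta^2\geq(1-2\varepsilon)^2\delta^2$. This proves the first claim. A
free lineage has $w>\delta_0+\sqrt s$, and a jump changes $w$ by at most $1$. Moreover,
$\sqrt{T-s}\geq\sqrt s$ for $s\leq T/2$. This proves the other two claims.

(c) Lineages that start from a site with $w\leq\delta_0$ retire at time $0$. By the
proof of (b), a lineage only jumps from sites with $w\geq(1-2\varepsilon)\delta_0>1$, and
such a jump cannot reach the wall.
\end{proof}

\subsection{Comparison with independent types}
\label{ss.chain}

Let the \emph{record} $\Sigma$ consist of the number $n$, the block and the time $t_n$ of
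each successful trial, together with the block and the final position of each survivor.
The record does \emph{not} list the sites at which lineages retire. Put
\[
U=\begin{cases}
(\Sigma,\ \text{the values of $\xi_T$ at the positions of the survivors})
&\text{in the space setting},\\
(\Sigma,\xi_T)&\text{in the time setting}.
\end{cases}
\]
On $S_n$, let $\sigma_n$ be the value of $\xi_{t_n}$ at the site where the lineage
retires. Types are constant along walks, so $\xi_0$ equals $\sigma_n$ on the block of
that lineage. Therefore $\xi_0|_{A\cup B}$ is a function of $(U,(\sigma_n))$.

Let $P$ be the law of $(U,(\sigma_n))$. Let $Q$ be the law under which $U$ has the same
distribution and, given $U$, the $\sigma_n$ are independent and Bernoulli$(\alpha)$.
Under $Q$, the configuration on $A$ is obtained by giving fresh types to the inner
blocks, because no inner lineage survives. The inner exploration, the outer exploration
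and $\xi_T$ are mutually independent. Hence, under $Q$, the configuration on $A$ is
independent of the configuration on $B$ in the space setting, and of $\xi_T$ in the time
setting. By \eqref{variational} and data processing, $\cI\leq\KL(P\,|\,Q)$.

We expand this relative entropy by revealing the $\sigma_n$ in order of \emph{decreasing}
$t_n$, with ties broken by the index. This order is determined by $U$, as are the events
$S_n$. On $S_n$, let $\theta_n$ be the conditional probability of $\{\sigma_n=1\}$ given
$U$ and the types revealed before $\sigma_n$. The relative entropy of
Bernoulli$(\theta)$ with respect to Bernoulli$(\alpha)$ is at most
$(\theta-\alpha)^2/[\alpha(1-\alpha)]$. The chain rule therefore gives
\begin{equation}
\label{chain}
\cI\leq\frac1{\alpha(1-\alpha)}\sum_{n\geq1}\E\big[\one_{S_n}(\theta_n-\alpha)^2\big].
\end{equation}

\subsection{Dual: one hidden lineage}
\label{ss.one}

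\begin{proof}[Proof of \eqref{price1}]
Fix $n$ and drop it from the notation. A trial with $t>T$ cannot succeed, and for such a
trial we put $\gamma=0$. We work on the event that the trial takes place and $t\leq T$,
which belongs to $\cA_\tau$.

Define the \emph{reduced exploration} by deleting the lineage of this trial at time
$\tau$, and letting all other lineages continue with the same arrows and the same rules.
Let $\cB\subset\cA_t$ be generated by $\cA_\tau$ and the reduced exploration up to time
$t$. Let $O$ be the set of positions at time $t$ of its lineages, including those that
retire exactly at time $t$. Let $X$ be the walk from $(x,\tau)$. The event $S$ occurs if
and only if, during $[\tau,t]$, $X$ meets no lineage of the reduced exploration and stays
within distance $\varepsilon\delta$ of $x$. On $S$, the other lineages behave identically
in the two explorations.

The reduced exploration reads only the arrows that leave sites it currently occupies.
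Replace these arrows by independent ones. The modified system of arrows after time $\tau$
has the original law and is independent of $\cB$. Its walk from $(x,\tau)$ agrees with
$X$ up to the first meeting of $X$ with the reduced exploration. Consequently,
\begin{equation}
\label{dom}
\nu(y):=\P(S,\ X_t=y\mid\cB)\leq p_\ell(x,y),\qquad y\in\Z^d.
\end{equation}
Since $\cF^t$ is independent of $\cA_t$, conditioning on $\cB\vee\cF^t$ gives the same
$\nu$. Put
\[
|\nu|=\sum_y\nu(y),\qquad M=\sum_y\nu(y)\,[\xi_t(y)-\alpha].
\]

Let $\cP$ be generated by $\cB$ and the walks from $O\times\{t\}$. In the space setting,
let $\cH$ be generated by $\cP$ and the types of these walks. In the time setting, let
$\cH=\cB\vee\cF^t$. In both cases $\cB\subset\cH\subset\cB\vee\cF^t$. The types revealed
before $\sigma$ belong to lineages that retire at time $t$ or later, and these lineages
pass through $O\times\{t\}$. Hence, on $S$, both $U$ and these types coincide with
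$\cH$-measurable variables. So there is a bounded $\cH$-measurable $Z$ with
$\theta-\alpha=Z$ on $S$. By the definition of $\theta$ and by Cauchy--Schwarz,
\[
\begin{aligned}
\E[\one_SZ^2]&=\E[\one_S(\sigma-\alpha)Z]=\E[MZ]=\E\big[\E(M\mid\cH)\,Z\big]\\
&\leq\E\big[|\nu|Z^2\big]^{1/2}\ \E\big[\E(M\mid\cH)^2/|\nu|\big]^{1/2},
\end{aligned}
\]
with $0/0=0$. Since $\E[|\nu|Z^2]=\E[\one_SZ^2]$, it follows from \eqref{chain} that the
first inequality in \eqref{price1} holds with
\begin{equation}
\label{gamma}
\gamma=\frac1{\alpha(1-\alpha)}\,
\E\bigg[\frac{\E(M\mid\cH)^2}{|\nu|}\ \bigg|\ \cA_\tau\bigg].
\end{equation}
The field $\xi_t$ has law $\mu_\alpha$ and is independent of $\cB$. By Jensen's
inequality, \eqref{cov}, \eqref{dom} and \eqref{g},
\begin{equation}
\label{energy}
\frac{\E\big[\E(M\mid\cH)^2\mid\cB\big]}{\alpha(1-\alpha)}
\leq\sum_y\nu(y)\sum_{y'}\nu(y')h(y-y')\leq|\nu|\,g(\ell).
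\end{equation}
The factor $|\nu|$ cancels in \eqref{gamma}, and so $\gamma\leq g(\ell)$.
\end{proof}

\noindent
Because of this cancellation, no lower bound is needed on the probability that a trial
succeeds.

\subsection{Dual: two copies of a lineage}
\label{ss.two}

\begin{proof}[Proof of \eqref{price2}]
We keep the above notation and argue conditionally on $\cA_\tau$. Markov's inequality
gives $\P(|\nu|<\frac12)\leq2\E[1-|\nu|]=2\P(S^c)$. By \eqref{energy}, the event
$\{|\nu|<\frac12\}$ contributes at most $2g(\ell)\P(S^c)$ to $\gamma$.

Let $\Gamma$ range over the classes that intersect $O\times\{t\}$, and let
$\sigma_\Gamma$ be their types. Put
\[
\pi_y(\Gamma)=\P\big((y,t)\in\Gamma\mid\cP\big),\qquad
\pi(\Gamma)=\sum_yp_\ell(x,y)\,\pi_y(\Gamma).
\]
Given all the arrows, the types of distinct classes are independent with mean $\alpha$.
Therefore
\[
\E(M\mid\cH)=\sum_\Gamma(\sigma_\Gamma-\alpha)\sum_y\nu(y)\pi_y(\Gamma).
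\]
By \eqref{dom}, the second moment of this variable given $\cP$ is at most
$\alpha(1-\alpha)\sum_\Gamma\pi(\Gamma)^2$. So the event $\{|\nu|\geq\frac12\}$
contributes at most $2\E\sum_\Gamma\pi(\Gamma)^2$ to $\gamma$.

Let $X',X''$ be two independent auxiliary walks that start from $x$ at time $\tau$. Let
$\zeta',\zeta''\geq t$ be the first times at which they meet a walk from $O\times\{t\}$.
Given $\cP$, the walk from $(y,t)$ is a simple random walk until it meets one of these
walks, and this meeting decides its class. Hence $\E\sum_\Gamma\pi(\Gamma)^2$ is the
probability that $\zeta',\zeta''<\infty$ and that the two walks met belong to the same
class.

Suppose that $\zeta'\leq\zeta''$ and $\zeta'<\infty$. Let $Y'$ be the walk met by $X'$.
Let $Y''$ follow $X''$ until time $\zeta''$, and the arrows afterwards. From time $\zeta'$
onwards, $Y'$ and $Y''$ are driven by different Poisson clocks as long as they are apart.
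They therefore meet with conditional probability $h(X'_{\zeta'}-X''_{\zeta'})$, and they
must meet if the two classes agree. Using symmetry, and then discarding the condition
$\zeta'\leq\zeta''$, we get
\[
\E\sum_\Gamma\pi(\Gamma)^2
\leq2\,\E\big[h(X'_{\zeta'}-X''_{\zeta'})\one_{\{\zeta'<\infty\}}\big]
\leq2\,\E\,g(\zeta'-\tau).
\]
The last step uses \eqref{g} and the independence of $X''$ from $(X',\zeta')$. Finally,
the walks from $O\times\{t\}$ are continuations of walks that appear in the definition of
$\zeta$. If we define $\zeta$ by means of $X'$, then $\zeta\leq\zeta'$. Since $g$ is
decreasing, \eqref{price2} follows.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proofs: number of ancestors and number of trials}
\label{s.count}

Lemma~\ref{L.anc} is proved in Section~\ref{ss.panc}, and Proposition~\ref{P.weight} in
Section~\ref{ss.pweight}.

\subsection{Number of ancestors}
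\label{ss.panc}

\begin{proof}[Proof of Lemma~\ref{L.anc}]
(a) Put $u_t(x)=\P(x\in A_t)$. A union bound gives
$u_{s+t}(x)\leq\sum_yp_t(x,y)u_s(y)$. Choose $b$ with $\e^{b(\sqrt2-1)}=2C_1$. We claim
that
\begin{equation}
\label{ind}
u_t(x)\leq C_0\,t^{-1}\,\e^{\,b-D(x)/\sqrt t},\qquad t\geq1.
\end{equation}
The distance from $x$ to $A$ is at least $D(x)$. So \eqref{tail} gives
$u_t(x)\leq C_1\e^{-D(x)/\sqrt t}$, which implies \eqref{ind} for $t\in[1,2)$. Suppose
that \eqref{ind} holds at time $t$. If $D(x)\leq b\sqrt{2t}$, then it holds at $(x,2t)$
by \eqref{BG}. Otherwise, by \eqref{tail} and the Lipschitz property of $D$,
\[
u_{2t}(x)\leq\frac{C_0C_1}t\,\e^{\,b-D(x)/\sqrt t}
\leq\frac{C_0C_1}t\,\e^{-b(\sqrt2-1)}\,\e^{\,b-D(x)/\sqrt{2t}}
=\frac{C_0}{2t}\,\e^{\,b-D(x)/\sqrt{2t}}.
\]

(b) For $1\leq t\leq r^2$, sum (a) over $x$ with $D(x)=(|x|-r)_+$ to get
$\E|A_t|\leq Cr^d/t$. The other values of $t$ follow because $|A_t|$ is non-increasing
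and $|A_0|\leq Cr^d$.

For the second moment, order the sites of $A$. Let $\chi_x$ be the indicator that, by
time $t$, the walk from $x$ has met no walk from an earlier site. Then
$|A_t|=\sum_x\chi_x$. Fix $x$, and resample the arrows read by the walks from the sites
$\leq x$. The new system of arrows is independent of $\chi_x$. The walks from the sites
$y>x$ with $\chi_y=1$ are unchanged up to time $t$, and they end at distinct sites. So
$\sum_{y>x}\chi_y$ is bounded by a copy of $|A_t|$ that is independent of $\chi_x$. Hence
$\E[|A_t|^2]\leq\E|A_t|+2(\E|A_t|)^2$.
\end{proof}

\subsection{Number of trials}
\label{ss.pweight}

\begin{proof}[Proof of Proposition~\ref{P.weight}]
(a) By Lemma~\ref{L.sep}(b) and the choice of $\varepsilon$, a repeat trial weighs at most
$\frac54$ times as much as each trial that it replaces. After a merger it replaces
\emph{two} trials, and so it weighs at most $\frac58$ times their total weight. Each
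trial is replaced at most once, and by a trial with a larger index. Let $\rho_k\leq k$ be
the total weight of the repeat trials among the first $k$ trials. Then
\[
\rho_k\leq\tfrac54\sum_{n\text{ wall or central}}W_n\one_{S_n^c}
+\sum_{n\leq k,\ n\text{ repeat}}W_n
\Big(\tfrac58+\tfrac54\one_{\{\text{trial $n$ fails by straying}\}}\Big).
\]
By Doob's maximal inequality, the conditional probability of straying given
$\cA_{\tau_n}$ is at most $\ell_n/(\varepsilon\delta_n)^2\leq\frac1{10}$. So the
expectation of the last sum is at most $\frac34\E\rho_k$. Rearrange, and let
$k\to\infty$.

(b) Let $t\in\{1,2,4,\ldots\}$ with $t\leq T$. Each wall trial that begins during
$(t,2t]$ can be traced back, through free lineages only, to a free lineage at time $t$.
Different wall trials lead to different lineages at time $t$. Such a lineage sits in
$(A\cup B)_t$, and its walk reaches $\{w\leq\delta_0+\sqrt{2t}\}$ within a further time
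$t$. Apply \eqref{tail}, and Lemma~\ref{L.anc}(a) with $D=(L-w)_+$. Since
$D+w\geq\frac12(L+w)$, the expected number of these trials is at most
\[
\frac Ct\sum_x\e^{-[D(x)+w(x)]/\sqrt t}
\leq\frac Ct\,\e^{-L/(2\sqrt t)}\sum_x\e^{-w(x)/(2\sqrt t)}
\leq\frac{CR^{d-1}}{\sqrt t}\,\e^{-L/(2\sqrt t)}.
\]
Here we bound the last sum by $C\sqrt t\,(m+\sqrt t)^{d-1}$ and use $m+\sqrt t\leq CR$.
Each of these trials weighs at most $t^{1-d/2}$, by Lemma~\ref{L.sep}(b). The wall trials
that begin during $[0,1]$ weigh at most $1$. Their expected number is at most
$C\sum_{x\in A\cup B}\e^{-w(x)}$, which obeys the above bound with $t=1$. Summing over
$t$, we obtain
\[
\E\sum_{n\text{ wall}}W_n\leq C\Big(\frac RL\Big)^{d-1}\e^{-L/(4\sqrt T)}
\sum_{t\in\{1,2,4,\ldots\}}\Big(\frac L{\sqrt t}\Big)^{d-1}\e^{-L/(4\sqrt t)}.
\]
The last sum is bounded uniformly in $L$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
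\section{Proofs: mixing in space and time}
\label{s.final}

The upper bounds in Theorems~\ref{T.space} and~\ref{T.time} are proved in
Sections~\ref{ss.up1}--\ref{ss.up2}, and the lower bounds in Section~\ref{ss.low}.
Section~\ref{ss.cor} derives Corollary~\ref{C.main}. By martingale convergence,
$I(\Lambda_r,\Lambda_R^c)$ is the supremum of $I(\Lambda_r,B)$ over finite
$B\subset\Lambda_R^c$. It is therefore enough to bound $\cI$ uniformly in $B$.

\subsection{Upper bounds: time and comparable radii}
\label{ss.up1}

Take $\kappa=\varepsilon^2/10$. There are at most $|A_{T/2}|$ central trials. By
\eqref{price1}, \eqref{gW} and Proposition~\ref{P.weight}(a),
\begin{equation}
\label{master}
\cI\leq C\,\E\sum_{n\text{ wall}}W_n+C\,T^{1-d/2}\,\E|A_{T/2}|.
\end{equation}
In the time setting there are no wall trials. With $T=t$, \eqref{master} and
Lemma~\ref{L.anc}(b) give the upper bound in Theorem~\ref{T.time}.

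In the space setting, take $T=2R^2$. Then \eqref{master},
Proposition~\ref{P.weight}(b) and Lemma~\ref{L.anc}(b) give
\[
\cI\leq C(R/L)^{d-1}+C(r/R)^{d-2}\leq C(R/r)^{d-2}\,\Psi(r,R).
\]
This is the upper bound in Theorem~\ref{T.space} when $R/r\leq K_0$, for any $K_0$ that
depends only on $d$.

\subsection{Upper bound: large ratio of the radii}
\label{ss.up2}

Let $K=R/r\geq K_0$. Since $K^{2-d}\leq\Psi(r,R)$, it suffices to show that
$\cI\leq CK^{2-d}$. Take
\[
\kappa=K^{-1/2},\qquad T=2\kappa R^2.
\]
We choose $K_0\geq8$ so large that $\kappa\leq\varepsilon^2/10$ and $K^{3/4}>\delta_0$.
Every central trial then has scale $\sqrt\kappa R>\delta_0$ and length
$\ell=\kappa^2R^2=rR$. Moreover, $L\geq R/4$ and $T/2\geq r^2+\ell$. We call a quantity
\emph{negligible} if it is at most $CK^C\exp(-cK^{1/4})$, and hence at most $CK^{2-d}$.

Let $N=|A_{r^2}|$, which bounds the number of inner lineages at time $T/2$. By
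Lemma~\ref{L.anc}(b),
\begin{equation}
\label{N}
R^{2-d}\,\E N\leq CK^{2-d},\qquad
\ell^{1-d/2}\,\E N\leq C,\qquad
\ell^{2-d}\,\E[N^2]\leq CK^{2-d}.
\end{equation}
Let $F$ be the number of central trials that fail. We use \eqref{price2} for the central
trials. For the other trials we use \eqref{price1}, \eqref{gW} and
Proposition~\ref{P.weight}(a). This yields
\begin{equation}
\label{three}
\cI\leq C\kappa^{1-d/2}\,\E\sum_{n\text{ wall}}W_n+C\ell^{1-d/2}\,\E F
+4\,\E\sum_{n\text{ central}}g(\zeta_n-T/2).
\end{equation}
The first term is negligible by Proposition~\ref{P.weight}(b). We bound the other two in
three steps.

\medskip\noindent
\textbf{1. Failed trials.}
By \eqref{tail}, a central trial fails by straying with conditional probability at most
$C\exp(-\varepsilon K^{1/4})$. The number of central trials that fail by merging is at
most the number of ordered pairs of points in $A_{r^2}\times\{r^2\}$ whose walks first
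meet after time $T/2$. By \eqref{late}, each pair does so with conditional probability at
most $g(\ell)$. Hence
\[
\E F\leq C\exp(-\varepsilon K^{1/4})\,\E N+g(\ell)\,\E[N^2].
\]
By \eqref{N}, the second term in \eqref{three} is at most $CK^{2-d}$.

\medskip\noindent
\textbf{2. Meetings with inner walks.}
Write $\zeta_n=\min\{\zeta_n^{\rm in},\zeta_n^{\rm out}\}$, where the two times refer to
the walks from the other inner lineages and from the outer lineages, respectively. Then
\[
g(\zeta_n-T/2)\leq g(\ell)\,\one_{\{\zeta_n^{\rm in}<\infty\}}+g(\zeta_n^{\rm out}-T/2).
\]
By \eqref{late}, $\P(\zeta_n^{\rm in}<\infty\mid\cA_{T/2})\leq Ng(\ell)$. So the first
summand contributes at most $4g(\ell)^2\,\E[N^2]\leq CK^{2-d}$ to \eqref{three}.

\medskip\noindent
\textbf{3. Meetings with outer walks.}
The walks from the outer lineages at time $T/2$ depend only on the arrows outside the wall
before time $T/2$ and on the arrows after time $T/2$. They are therefore independent of
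the set of sites where central trials begin, which is a subset of $A_{T/2}$. At each time
$s$ they lie in $B_s$. Let $X'$ be an auxiliary walk that starts from $x$ at time $T/2$,
and let $\zeta(x)$ be the first time $s\geq T/2+\ell$ with $X'_s\in B_s$. Then
\begin{equation}
\label{outer}
\E\sum_{n\text{ central}}g(\zeta_n^{\rm out}-T/2)
\leq\sum_x\P(x\in A_{T/2})\;\E\,g(\zeta(x)-T/2).
\end{equation}
By Lemma~\ref{L.anc}(a) with $D(x)=(|x|-r)_+$, the sites with $|x|>R/4\geq2r$ contribute
at most $Cg(\ell)\,T^{d/2-1}\e^{-cR/\sqrt T}$, which is negligible.

Let $|x|\leq R/4$. Lemma~\ref{L.anc}(a) with $D(y)=(R+1-|y|)_+$ gives
\[
v(s):=\max_{|y|\leq R/2+1}\P(y\in B_s)\leq Cs^{-1}\e^{-R/(2\sqrt s)},\qquad s\geq1.
\]
Suppose that $\zeta(x)\leq u$ and that $X'$ stays in $\Lambda_{R/2}$ up to time $u$. Then
$x\in B_{T/2}$, or $X'$ jumps onto an occupied site, or a walk from $B$ jumps onto $X'$.
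Each of the two kinds of jump has expected rate at most $v(s)$. Hence, for
$T/2\leq u\leq R^2$,
\[
\P(\zeta(x)\leq u)\leq C_1\e^{-R/(4\sqrt u)}+v(T/2)+2\int_{T/2}^uv(s)\,\dd s
\leq C\e^{-R/(4\sqrt u)}.
\]
After enlarging $C$, the final bound holds for all $u>0$. Thus $R/\sqrt{\zeta(x)}$ has an
exponential tail, and so $\E\,g(\zeta(x)/2)\leq CR^{2-d}$. Distinguishing the cases
$\zeta(x)\leq T$ and $\zeta(x)>T$, we find
\[
\E\,g(\zeta(x)-T/2)\leq g(\ell)\,\P(\zeta(x)\leq T)+\E\,g(\zeta(x)/2)
\leq Cg(\ell)\exp(-cK^{1/4})+CR^{2-d}.
\]
Since $\E|A_{T/2}|\leq\E N$, \eqref{N} shows that \eqref{outer} is at most $CK^{2-d}$.
This completes the proof of the upper bound in Theorem~\ref{T.space}.\qed

\subsection{Lower bounds}
\label{ss.low}

We first extract information from one pair of block averages. For a cube $\Delta$, put
$\bar\xi_s(\Delta)=|\Delta|^{-1}\sum_{x\in\Delta}[\xi_s(x)-\alpha]$.

\begin{lemma}{\bf [Two block averages]}
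\label{L.block}
If $\Delta,\Delta'$ are translates of $\Lambda_k,\Lambda_{k'}$ with $k,k'\geq1$, and
$s\geq0$, then
\[
I(\xi_0|_\Delta;\xi_s|_{\Delta'})
\geq c\,(kk')^{d-2}\,\big(\E[\bar\xi_0(\Delta)\,\bar\xi_s(\Delta')]\big)^2.
\]
\end{lemma}

\begin{proof}
We begin by showing that
\begin{equation}
\label{fourth}
\E[\bar\xi_0(\Delta)^4]\leq Ck^{2(2-d)}.
\end{equation}
The left-hand side equals $\E\prod_{i=1}^4[\xi_0(y_i)-\alpha]$, with $y_1,\ldots,y_4$
independent and uniform in $\Delta$. Given these sites and the arrows, the product has
mean zero if one of the four points is alone in its class. So the left-hand side is at
most the probability that the four points form at most two classes.

Build the coalescing walks from independent walks $X^1,\ldots,X^4$, by letting the $i$-th
follow $X^i$ until it meets an earlier one. If there are at most two classes, then two
different pairs among the $X^i$ meet. Put
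$q(u)=\sup_y\P(X^1_u=y)\leq C\min\{k^{-d},u^{-d/2}\}$. A first meeting occurs at time $0$
or at a jump of one of the two walks, and so
\[
\P(X^2\text{ meets }X^1\mid X^1)\leq
Y:=q(0)+\int_0^\infty q(u)\,\dd u+\sum_{u\text{ jump time of }X^1}q(u).
\]
The jump times form a Poisson process of rate $1$. Hence $\E Y\leq Ck^{2-d}$ and
$\mathrm{Var}\,Y=\int_0^\infty q(u)^2\,\dd u\leq Ck^{2-2d}$. Two given pairs, whether
disjoint or not, both meet with probability at most $\E[Y^2]$. This proves
\eqref{fourth}.

Now put $V=\bar\xi_0(\Delta)$ and $V'=\bar\xi_s(\Delta')$. Let $P$ be their joint law and
$Q$ the product of their laws, both of finite support. Write
$P-Q=(\sqrt P-\sqrt Q)(\sqrt P+\sqrt Q)$. By Cauchy--Schwarz and the standard inequality
$\sum(\sqrt P-\sqrt Q)^2\leq\KL(P\,|\,Q)$,
\[
(\E[VV'])^2\leq2\,\KL(P\,|\,Q)\big(\E[V^2V'^2]+\E[V^2]\,\E[V'^2]\big)
\leq4\,I(V;V')\,\big(\E[V^4]\,\E[V'^4]\big)^{1/2}.
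\]
The claim follows from \eqref{fourth} and data processing.
\end{proof}

The upper bound that we have already proved lets us add up the contributions of
well-separated cubes.

\begin{lemma}{\bf [Additivity]}
\label{L.add}
For every $a>0$ there is an integer $b\geq2$, depending only on $a$ and $d$, with the
following property. Let $\Delta_1,\ldots,\Delta_J$ be translates of $\Lambda_k$, $k\geq1$,
whose centres are at mutual distance at least $2bk$. If $V$ is a random variable with
$I(\xi_0|_{\Delta_j};V)\geq a$ for all $j$, then
$I(\xi_0|_{\Delta_1\cup\cdots\cup\Delta_J};V)\geq Ja/2$.
\end{lemma}

\begin{proof}
The chain rule gives
\[
I(\xi_0|_{\Delta_1\cup\cdots\cup\Delta_J};V)
\geq\sum_{j=1}^J\Big[I(\xi_0|_{\Delta_j};V)
-I\big(\Delta_j,\Delta_1\cup\cdots\cup\Delta_{j-1}\big)\Big].
\]
By translation invariance, each subtracted term is at most
$I(\Lambda_k,\Lambda_{bk}^c)\leq Cb^{2-d}$. Choose $b$ such that this is at most $a/2$.
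\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{T.space}]
Let $e_1$ be the first unit vector. Apply Lemma~\ref{L.block} with $s=0$,
$\Delta=\Lambda_r$ and $\Delta'=(2R+1)e_1+\Lambda_R\subset\Lambda_R^c$. By \eqref{cov},
the covariance of the two averages is at least $c_\alpha R^{2-d}$. Hence
\begin{equation}
\label{low1}
I(\Lambda_r,\Lambda_R^c)\geq c_\alpha(r/R)^{d-2}.
\end{equation}
In the same way, there is an $a>0$, depending only on $d$ and $\alpha$, such that
$I(\Lambda_k,3ke_1+\Lambda_k)\geq a$ for all $k\geq1$. Let $b$ be as in
Lemma~\ref{L.add}, and put $k=R-r+1$.

If $k\geq r/b$, then $R\leq(b+1)k$. In that case
$\Psi(r,R)\leq(b+1)^{d-1}(r/R)^{d-2}$, and \eqref{low1} suffices.

If $k<r/b$, consider the translates $\Delta_j$ of $\Lambda_k$ whose centres have first
coordinate $r-k$ and other coordinates in $2bk\Z\cap[-(r-k),r-k]$. There are at least
$(r/(4bk))^{d-1}$ of them. They lie in $\Lambda_r$, while
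$3ke_1+\Delta_j\subset\Lambda_R^c$. Lemma~\ref{L.add} with $V=\xi_0|_{\Lambda_R^c}$ gives
$I(\Lambda_r,\Lambda_R^c)\geq c_\alpha(r/k)^{d-1}$. Since $R\leq2r$, we have
$\Psi(r,R)\leq2(r/k)^{d-1}$, and the claim follows.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{T.time}]
The pair $(\eta_t,\eta_0)$ has the law of $(\xi_0,\xi_t)$. Put $k=\lfloor\sqrt t\rfloor$.
A walk is within distance $2\sqrt t$ of its starting point at time $t$ with probability at
least $\frac34$. Therefore, for $x,y\in\Lambda_k$,
\[
\mathrm{Cov}(\xi_0(x),\xi_t(y))=\alpha(1-\alpha)\sum_zp_t(x,z)h(z-y)\geq c_\alpha k^{2-d}.
\]
For $r\leq k$, Lemma~\ref{L.block} with $\Delta=\Lambda_r$ and $\Delta'=\Lambda_k$ gives
$I(\xi_0|_{\Lambda_r};\xi_t)\geq c_\alpha(r/k)^{d-2}$, as required. In particular, every
translate of $\Lambda_k$ carries information at least $c_\alpha$ about $\xi_t$. For $r>k$,
apply Lemma~\ref{L.add} with $V=\xi_t$ to the translates centred in
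$2bk\Z^d\cap\Lambda_{r-k}$. There are at least $c_\alpha(r/k)^d$ of these.
\end{proof}

\subsection{Decoupling and area law}
\label{ss.cor}

\begin{proof}[Proof of Corollary~\ref{C.main}]
(a) For $R\geq2r$ we have $\Psi(r,R)\leq2^{d-1}(r/R)^{d-2}$. Combine
Theorem~\ref{T.space} with Pinsker's inequality.

(b) Letting $R\to\infty$ in \eqref{decouple}, we see that a tail event is independent of
every local event, and hence of itself. Also by \eqref{decouple}, the covariance of
$\one_{E_j}$ and $\one_{E_k}$ decays exponentially in $|j-k|$. So the sum of the first $n$
indicators has variance at most $Cn$. Chebyshev's inequality and the Borel--Cantelli lemma
give convergence along the squares, which is enough because the summands are bounded.

(c) The entropy per site is the conditional entropy of $\eta(0)$ given its lexicographic
past. The chain rule in lexicographic order therefore gives
\[
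H\big(\eta|_{\Lambda_r}\,\big|\,\eta|_{\Lambda_r^c}\big)
\leq s_\alpha|\Lambda_r|\leq H(\eta|_{\Lambda_r}).
\]
The two outer terms differ by $I(\Lambda_r,\Lambda_r^c)\leq Cr^{d-1}$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
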